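\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\nr}{\mathrm{nr}}

\title{\LARGE The $2$-adic closure of the rational points on K3 surfaces with good reduction at $2$}
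\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} Pagano found a K3 surface over $\Q$ with good reduction at $2$ whose rational points are not $2$-adically dense. We show that on any K3 surface over $\Q$ with good reduction at $2$ and a rational point, the Brauer--Manin obstruction excludes none, one quarter or three quarters of the $2$-adic points. The last two cases force the surface to be the canonical lifting modulo $4$. We realise both on explicit surfaces, and prove that their rational points are dense in what remains.
\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$. Each $\B\in\br(X)$ gives evaluation maps $|\B|\colon X(k_\nu)\to\br(k_\nu)$, and reciprocity confines $X(k)$ to the Brauer--Manin set $X(\Ad_k)^{\br}$. Skorobogatov has conjectured that $X(k)$ is dense in this set. We say that $X$ has \emph{good reduction} at a prime if it has a smooth projective model there. Answering a question of Swinnerton-Dyer, Bright and Newton \cite[Theorem C]{BN} proved that every prime of good ordinary reduction obstructs weak approximation over some finite extension of $k$. Pagano \cite{P1} then showed that no extension is needed for the quartic
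\begin{equation}\label{eqV}
V\colon\quad x^3y+y^3z+z^3w+w^3x+xyzw=0 .
\end{equation}
It has good reduction at $2$, and a quaternion algebra prevents $V(\Q)$ from being dense in $V(\Q_2)$.

In this paper we pass from non-density to an exact description of the closure. We also determine how large an obstruction of this kind can be, and on which surfaces it can occur. By a \emph{residue disc} we mean a fibre of the reduction map. In $X(\Q_2)$, each residue disc consists of four classes modulo $4$.

\medskip

For $d\in\{-3,-35\}$, let $X_d$ be the minimal smooth projective model over $\Q$ of the surface
\begin{equation}\label{eqX}
t_1+t_2+t_3=1,\qquad t_i^2-du_i^2=4\quad(i=1,2,3).
\end{equation}

\begin{thm}\label{thm1}
The surfaces $X_{-3}$ and $X_{-35}$ are K3 surfaces with good ordinary reduction at $2$, and their models over $\Z_2$ are isomorphic. Their common set of $2$-adic points has a subset $\Lambda$, consisting of exactly one class modulo $4$ in each residue disc, such that
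\begin{enumerate}
\item the closure of $X_{-35}(\Q)$ is $\Lambda$;
\item the closure of $X_{-3}(\Q)$ is the complement of $\Lambda$.
\end{enumerate}
In both cases the closure equals the image of $X_d(\Ad_\Q)^{\br}$ in $X_d(\Q_2)$.
\end{thm}

The next result shows that these two patterns are the only ones. In particular, the obstruction on $X_{-35}$ is the strongest possible on a surface with a rational point.

\begin{thm}\label{thm2}
Let $X$ be a K3 surface over $\Q$ with good reduction at $2$. Suppose that some element of $\br(X_{\Q_2})$ is non-constant on $X(\Q_2)$. Then there is a set $\Lambda\subseteq X(\Q_2)$, consisting of exactly one class modulo $4$ in each residue disc, such that every element of $\br(X_{\Q_2})$ is constant on $\Lambda$ and on its complement. Hence the image of $X(\Ad_\Q)^{\br}$ in $X(\Q_2)$ is one of
$$\emptyset,\qquad \Lambda,\qquad X(\Q_2)\setminus\Lambda,\qquad X(\Q_2).$$
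\end{thm}

We then characterise, up to unramified extension, the surfaces that carry such an element. The first part of the criterion holds at every ordinary prime of every number field.

\begin{thm}\label{thm3}
Let $X$ be a K3 surface over a number field $k$, with good ordinary reduction $Y$ at a prime $\fp$ above $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] there are a finite extension $k'/k$, a prime $\fp'$ of $k'$ unramified over $\fp$, and an element of $\br(X_{k'})$ that is non-constant on $X(k'_{\fp'})$;
\item[(ii)] the Galois module $\h^2(\overline X,\mu_p)$ is unramified at $\fp$.
\end{enumerate}
If $k=\Q$ and $p=2$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] modulo $4$, the smooth model of $X$ is the canonical lifting of $Y$.
\end{enumerate}
\end{thm}

The canonical lifting is recalled in Section \ref{secCan}. For quartics, condition (iii) is an explicit congruence on the coefficients (Corollary \ref{corQuartic}). Finally, we return to the surfaces of \cite{P1}. There a single Brauer class is evaluated at all places; we treat the whole Brauer group.

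\begin{thm}\label{thm4}
For the quartic \eqref{eqV},
$$V(\Ad_\Q)^{\br}=\big(V(\Q_2)\setminus\Lambda\big)\times\prod_{\nu\neq2}V(\Q_\nu).$$
If $a_0,\dots,a_4$ are odd integers, the quartic $a_1x^3y+a_2y^3z+a_3z^3w+a_4w^3x+a_0xyzw=0$ satisfies the conditions of Theorem \ref{thm3} at $2$ if and only if $a_1a_2a_3a_4\equiv1\pmod 4$.
\end{thm}

It is asked in \cite[\S4]{P1} whether every member of this family has a Brauer class lifting the $2$-form of its reduction. Such a class is non-constant at $2$, so the answer is negative.

\medskip

The closest earlier work is Pagano's second paper \cite{P2}. Let $e$ be the absolute ramification index of a prime of good reduction of a K3 surface. She proves that the prime plays no role if the reduction is ordinary and $(p-1)\nmid e$, or if it is non-ordinary and $e\le p-1$. She also shows by example that ordinary reduction with $(p-1)\mid e$ is not sufficient. Theorem \ref{thm3} supplies the missing condition, up to unramified extension. Ambrosi, Newton and Pagano \cite{ANP} removed the ordinarity assumption from the theorem of Bright and Newton, allowing arbitrary finite extensions.

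On the side of density, Swinnerton-Dyer \cite{SD} proved that the rational points of certain diagonal quartics are $2$-adically dense. Kummer surfaces were treated by Pannekoek \cite{Pan} and by Konstantinou, Navone and Spencer \cite{KNS}. In these results the closure is the whole set of local points. From \cite{SD} we take the idea of moving a rational point along several genus one fibrations in turn.

\medskip

\noindent\textbf{Outline of the paper.} Theorem \ref{thm1} is proved in Section \ref{secMain}, independently of the rest. In Section \ref{secShape} we show that locally every non-constant Brauer class resembles the quaternion algebra used there, and we deduce Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{secCrit} and Theorem \ref{thm4} in Section \ref{secQuartic}. All computations can be checked by hand.

\section{Proof of the main theorem}\label{secMain}

We first construct a smooth model. We then bound the closure from above by a quaternion algebra, and from below by genus one curves.

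Let $T$ be the norm one torus of $\Q(\sqrt d)$. Put $x=(t_1+u_1\sqrt d)/2$, and define $y,z$ in the same way. Then \eqref{eqX} is the surface $\Tr(x+y+z)=1$ in $T^3$. It is the quadratic twist, by the inversion of all coordinates, of the member
\begin{equation}\label{eqFermi}
x+x^{-1}+y+y^{-1}+z+z^{-1}=1
\end{equation}
of the pencil studied by Peters and Stienstra \cite{PS}.

\begin{lemma}
The surface $X_d$ is a K3 surface with good ordinary reduction at $2$. Its model over $\Z_2$ is the same for both values of $d$.
\end{lemma}

\begin{proof}
The closure of \eqref{eqFermi} in $(\p^1)^3$ is the surface of degree $(2,2,2)$
$$(1+x^2)yz+(1+y^2)xz+(1+z^2)xy=xyz .$$
A singular point in the torus satisfies $x^2=y^2=z^2=1$, so $\pm2\pm2\pm2=1$ and the characteristic is $3$, $5$ or $7$. The boundary consists of the twelve lines on which two coordinates lie in $\{0,\infty\}$. Along $x=y=0$ the linear part of the equation is $z(x+y)$. Hence the only singular points on the boundary are the eight points of $\{0,\infty\}^3$. Their tangent cone $xy+yz+zx=0$ is a smooth conic in every characteristic. Blowing up these eight sections gives a smooth projective family of K3 surfaces over $\Z[1/105]$.

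Both values of $d$ are $5$ modulo $8$. So over $\Z_2$ we are twisting this family by the same unramified extension $\Z_2[\zeta]$, where $\zeta^2+\zeta+1=0$. The Galois action exchanges $0$ and $\infty$, so the twisted boundary has no points over $\F_2$ or $\Q_2$. The $\F_2$-points are the triples in $\{1,\zeta,\zeta^2\}^3$ with an odd number of entries different from $1$. There are $14$ of them. As this number is even, the reduction is ordinary (see \cite{Tae}).
\end{proof}

\subsection{The quaternion algebra}

Put $n_i=2+t_i$. Thus $n_1=N(1+x)=(1+x)^2/x$, and similarly for $n_2$ and $n_3$.

\begin{lemma}\label{lemA}
The class $\A=(-n_1n_2,-n_1n_3)$ lies in $\br(X_d)$. It is constant at every place $\nu\ne2$, and $\sum_{\nu\neq2}\inv_\nu\A$ equals $0$ for $d=-3$ and $1/2$ for $d=-35$.
\end{lemma}

\begin{proof}
The class $\A$ corresponds to the diagonal conic with coefficients $n_1,n_2,n_3$. So it is unchanged if we permute $x,y,z$ or invert any of them. By purity, it lies in $\br(X_d)$ if all its residues vanish.

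Along a divisor meeting $T^3$, every $n_i$ has even valuation. The function field of a boundary divisor contains $\sqrt d$, and over $\Q(\sqrt d)$ we have $\A=(-xy,-xz)$. Both entries have even valuation along an exceptional conic. Along the line $x=y=0$, the first entry is $-x/y$ up to a square, and $-x/y$ restricts to $1$. Hence $\A\in\br(X_d)$.

By continuity, it is enough to evaluate $\A$ at points of $T^3$ with $n_1n_2n_3\ne0$.

\medskip
\fbox{Case $p\nmid 2d$.} If $p$ is inert in $\Q(\sqrt d)$, the norms $n_i$ have even valuation, so $\A$ vanishes. If $p$ splits, then $x,y,z\in\Q_p^\times$, and we may assume $v(x)\le v(y)\le v(z)\le0$. If $v(x)=v(z)$, then $xy$ and $xz$ have even valuation. Otherwise \eqref{eqFermi} gives $v(x+y)>v(x)$, so $-xy$ is a square. Again $\A$ vanishes.

\medskip
\fbox{Case $p\mid d$.} Here $t_i\equiv2\varepsilon_i\pmod p$ with $\varepsilon_i=\pm1$, and $2\sum\varepsilon_i\equiv1\pmod p$. If $\varepsilon_i=1$, then $n_i$ is a square. If $\varepsilon_i=-1$, then $n_i=-du_i^2/(2-t_i)$ is $-d$ times a square. For $p=5$ and $p=7$ the three signs must be equal, so the value is $(-1,-1)=0$. For $p=3$ they are $1,-1,-1$ in some order, so the value is $(-3,-3)\neq0$.

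\medskip
\fbox{Case $p=\infty$.} All $n_i$ are positive, so the value is $(-1,-1)\ne0$.
\end{proof}

\subsection{Density}

We give $X_d(\Q_2)\subseteq\Z_2[\zeta]^3$ the maximum metric. If $s=x+y+z$, then $\Tr s=1$, so $s$ is a $2$-adic unit. Hence the involution
$$r(x,y,z)=\frac{\bar s}{s}\,(x,y,z)$$
is an isometry. (Involutions of this kind appear in \cite{MO}.) Let $G$ be the group generated by $r$, the permutations of the coordinates and the conjugations $c_1,c_2,c_3$ of the single coordinates. It acts by isometries, in the same way for both values of $d$. Its elements are birational maps defined over $\Q$, hence automorphisms of the K3 surface $X_d$. So $G$ preserves $X_d(\Q)$ and the image of the Brauer--Manin set.

Modulo $2$, the map $r$ sends $(\zeta,\zeta,\zeta^2)$ to $(1,1,\zeta)$. Therefore $G$ is transitive on the $14$ residue discs, and it is enough to study
$$D=\{x\equiv y\equiv z\equiv\zeta \bmod 2\}.$$
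For odd $t\in\Z_2$, the equation $x+x^{-1}=t$ has a unique solution $x\equiv\zeta$, and $t\mapsto x$ is an isometry. We use this to identify $D$ with the set of triples $(t_1,t_2,t_3)$ of odd $2$-adic integers with sum $1$. Let $O=(\frac13,\frac13,\frac13)$, and for $n\geq 1$ let
$$D_n=\{P\in D: P\equiv O\bmod 2^n\}.$$
On $D=D_1$ the $n_i$ are units. So $\A$ is non-zero exactly when $n_1\equiv n_2\equiv n_3\pmod4$, that is, on $D_2$. By Lemma \ref{lemA}, the part of $D$ allowed by the Brauer--Manin obstruction lies in
\begin{equation}\label{eqUpper}
D_1\setminus D_2\quad\text{for }d=-3,\qquad\qquad D_2\quad\text{for }d=-35 .
\end{equation}

\begin{lemma}\label{lemMove}
Let $P=(t_1,t_2,t_3)\in D$ be a rational point with $v(t_1-t_2)=n<\infty$. For every $m\ge n$ there is a rational point $P'\in D$ with
$$P'\equiv P+2^m(1,1,0)\pmod{2^{m+1}}.$$
\end{lemma}

\begin{proof}
Let $(x,y,z)$ be the coordinates of $P$ in $T^3$, and put $s=x+y+\bar z$. Over $\Q(\sqrt d)$ consider the curve
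\begin{equation}\label{eqCurve}
x_1+x_2+x_3=s,\qquad x_1^{-1}+x_2^{-1}+x_3^{-1}=\bar s .
\end{equation}
It is the complement of $x_1x_2x_3=0$ in the plane cubic
$$C\colon\quad (x_1+x_2+x_3)(x_1x_2+x_2x_3+x_3x_1)=s\bar s\,x_1x_2x_3 .$$
The same holds over $\Z_2[\zeta]$, because $s$ is a unit. The cubic is smooth at the removed points. Hence the semilinear involution $\iota\colon(x_i)\mapsto(\bar x_i^{-1})$ of \eqref{eqCurve} extends to $C$.

The points $Q_0=(x,y,\bar z)$ and $Q_1=(y,x,\bar z)$ are fixed by $\iota$ and are at distance $2^{-n}$. Modulo $2$, the cubic is the union $(x_1+x_2)(x_2+x_3)(x_3+x_1)=0$ of three concurrent lines. Both points reduce to its smooth point $(\zeta:\zeta:\zeta^2)$. The map $Q\mapsto\Os(Q-Q_0)$ identifies their residue disc with the formal group of $\Pic^0(C)$ over $\Z_2[\zeta]$.

The special fibre of $\Pic^0(C)$ is $\mathbb G_a$, which is killed by $2$. So multiplication by $2$ in the formal group has the form $\tau\mapsto2\tau(1+\tau g(\tau))$ with $g$ integral. On the residue disc it therefore raises valuations by exactly $1$.

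Let $Q$ be the point of the disc with $Q-Q_0\sim2^{m-n}(Q_1-Q_0)$. It is at distance $2^{-m}$ from $Q_0$. It is the only smooth geometric point of $C$ satisfying this relation, so it is defined over $\Q(\sqrt d)$ and fixed by $\iota$. Thus its coordinates have norm $1$, and $Q\in X_d(\Q)$.

Write $Q=Q_0+2^m(\delta_1,\delta_2,\delta_3)$. The equations \eqref{eqCurve} give, modulo $2$,
$$\delta_1+\delta_2+\delta_3\equiv0,\qquad \zeta(\delta_1+\delta_2)+\zeta^2\delta_3\equiv0 .$$
Hence $\delta_3\equiv0$ and $\delta_1\equiv\delta_2\not\equiv0$. We take $P'=c_3(Q)$.
\end{proof}

\begin{lemma}\label{lemShell}
If $D_n\setminus D_{n+1}$ contains a rational point, then rational points are dense in it.
\end{lemma}

\begin{proof}
Let $P,R\in D_n\setminus D_{n+1}$ be distinct, with $P$ rational. By symmetry we may assume that $P\equiv O+2^n(1,1,0)\pmod{2^{n+1}}$. Then $v(t_1-t_3)=v(t_2-t_3)=n$. For every $m\ge n$, Lemma \ref{lemMove} lets us move $P$ by $2^m(1,0,1)$ or by $2^m(0,1,1)$ modulo $2^{m+1}$.

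Write $R-P\equiv2^m\varepsilon\pmod{2^{m+1}}$, where $m\ge n$ and $\varepsilon\in\F_2^3$ is non-zero of even weight. If $m=n$, then $\varepsilon\neq(1,1,0)$ because $R\notin D_{n+1}$, so one move reaches $R$ modulo $2^{m+1}$. If $m>n$, the moves do not change $P$ modulo $2^{n+1}$, and at most two of them reach $R$ modulo $2^{m+1}$. Repeating this, we get rational points converging to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that rational points are dense in the two sets \eqref{eqUpper}. For $d=-3$, the rational point $(x,y,z)=(\zeta,-\zeta,-\zeta)$ has traces $(-1,1,1)$. It lies in $D_1\setminus D_2$, so Lemma \ref{lemShell} applies.

Let $d=-35$. The equations \eqref{eqX} have the solution
$$t=\Big(\frac{169}{87},\ \frac1{423},\ -\frac{11591}{12267}\Big),\qquad u=\Big(\pm\frac7{87},\ \pm\frac{143}{423},\ \pm\frac{3655}{12267}\Big),$$
and we choose the signs so that it lies in $D$. The entries of $t-O=(\frac{140}{87},-\frac{140}{423},-\frac{15680}{12267})$ have valuations $2,2,6$. So rational points are dense in $D_2\setminus D_3$.

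The centre $O$ is also rational. It is $(\xi,\xi,\xi)$, where $\xi=(1+\sqrt{-35})/6$ for a suitable choice of the square root. The first coordinate of $rc_3(O)$ is
$$\eta=\frac{3-\sqrt{-35}}{3+\sqrt{-35}}\,\xi=\frac{23-4\sqrt{-35}}{33},$$
and $v(\eta-\bar\eta)=3$. Hence the isometry $g=(rc_3)^{-1}c_1(rc_3)\in G$ sends $O$ to a rational point of $D_3\setminus D_4$. So rational points are dense in $D_3\setminus D_4$. This set contains $g(D_4)$, so they are dense in $D_4$ as well, and hence in all of $D_2$.

Translating by $G$ gives the theorem. The set $\Lambda$ meets every residue disc in an isometric image of $D_2$, which is a class modulo $4$.
\end{proof}

\section{The shape of the obstruction at $2$}\label{secShape}

\subsection{Swan conductors}

Let $K$ be a $p$-adic field with uniformiser $\pi$, residue field $\F$ and absolute ramification index $e$. Let $\mathcal U$ be a smooth $\Os_K$-scheme, not necessarily proper, with geometrically irreducible fibres and special fibre $U$. Kato's Swan conductor \cite{Kato} defines a filtration $\fil_n$ on $\br(\mathcal U_K)$. We use the following results.

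\begin{enumerate}
\item[(S1)] Classes of order prime to $p$ lie in $\fil_0$. A class of $p$-power order lies in $\fil_0$ if and only if it vanishes over the fraction field of the strict henselisation at the generic point of $U$ \cite[Proposition 6.1]{Kato}.
\item[(S2)] A class $\B\in\fil_0$ has a residue $\partial\B\in\h^1(U,\Q/\Z)$. For $P\in\mathcal U(\Os_K)$, the invariant of $\B(P)$ is the value of $\partial\B$ at the reduction of $P$. If $\partial\B=0$, then $\B$ extends to $\mathcal U$ \cite[\S3]{BN}.
\item[(S3)] A class $\B$ of Swan conductor $n\ge1$ has a non-zero refined Swan conductor $(\alpha,\beta)\in\h^0(U,\Omega^2)\oplus\h^0(U,\Omega^1)$, and $d\beta=n\alpha$. If $n>ep/(p-1)$, then $p\B$ has Swan conductor $n-e$ \cite[Theorem B, Lemmas 2.17 and 2.19]{BN}.
\item[(S4)] In the situation of (S3), if $P,Q\in\mathcal U(\Os_K)$ are congruent modulo $\pi^n$, then
$$\inv\B(Q)-\inv\B(P)=\tfrac1p\Tr_{\F/\F_p}\beta\big((Q-P)/\pi^n\big).$$
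If $\beta=0$ and $\alpha$ does not vanish at a point of $U(\F)$, then $|\B|$ is non-constant on the residue disc of that point \cite[Theorem B]{BN}.
\end{enumerate}

A K3 surface in any characteristic is simply connected and has no non-zero global $1$-forms. So on a K3 surface with good reduction, the classes in $\fil_0$ are constant, and all other classes are non-constant as soon as there is a $K$-point.

\subsection{A local normal form}

Let $\X$ be a smooth projective K3 surface over $\Z_2$, with generic fibre $j\colon X\to\X$ and special fibre $i\colon Y\to\X$. Let $\omega$ be the non-zero element of $\h^0(Y,\Omega^2)$ and $\mathrm C$ the Cartier operator. Then $\mathrm C\omega=\omega$ if $Y$ is ordinary, and $\mathrm C\omega=0$ otherwise. In the ordinary case
$$\sigma(g)=\mathrm C(g\omega)/\omega$$
is the unique Frobenius splitting of $Y$. That is, $\sigma\colon\Os_Y\to\Os_Y$ is additive, $\sigma(f^2g)=f\sigma(g)$ and $\sigma(1)=1$.

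\begin{lemma}\label{lemCoord}
Let $Y$ be ordinary. Every closed point has a Zariski neighbourhood with units $a,b$ such that $\omega=\dlog a\wedge\dlog b$. Every function on this neighbourhood can be written uniquely as $g=g_0^2+ag_1^2+bg_2^2+abg_3^2$, and then $\sigma(g)=g_0$.
\end{lemma}

\begin{proof}
Let $P$ be a closed point, with residue field $\kappa$ and local parameters $u,v$. Then $\ell(g)=\sigma(g)(P)^2$ is a $\kappa$-linear form on $\kappa[u,v]/(u^2,v^2)$. We have $\ell(1)=1$, and $\ell(uv)\ne0$ because $\omega$ does not vanish at $P$. Choose $a_0\equiv1+u$ and $v_0\equiv v$ modulo $uv$ in the kernel of $\ell$. Put $b_0=v_0+\ell(uv)a_0$. Then $\ell(a_0)=\ell(b_0)=\ell(a_0b_0)=0$.

Lift $a_0,b_0$ to $\Os_{Y,P}$ and set
$$a=a_0+\sigma(a_0)^2,\qquad b=b_0+\sigma(b_0)^2+\sigma(ab_0)^2/a .$$
The corrections lie in $(u^2,v^2)$. So $a,b$ are units and \'etale coordinates near $P$, and $1,a,b,ab$ is a basis over the squares. Moreover $\sigma(a)=\sigma(b)=\sigma(ab)=0$, which gives $\sigma(g)=g_0$.

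Put $\omega'=\dlog a\wedge\dlog b$. Then $\mathrm C(g\omega')=g_0\omega'=\sigma(g)\omega'$. Writing $\omega=h\omega'$, we get $\sigma(gh)=h\sigma(g)=\sigma(gh^2)$ for every rational function $g$. Hence $h=h^2$, so $h=1$.
\end{proof}

Let $M^q=i^*R^qj_*\mu_2^{\otimes q}$. Over $\Z_2$, the theorem of Bloch and Kato \cite[Corollary 1.4.1]{BK} gives exact sequences of \'etale sheaves on $Y$
\begin{equation}\label{eqBK}
0\to\Omega^{q-1}\to M^q\to\Omega^q_{\log}\oplus\Omega^{q-1}_{\log}\to0 .
\end{equation}
Tildes will denote lifts to $\X$. The first map sends $g\dlog b_1\wedge\dots\wedge\dlog b_{q-1}$ to the symbol $\{1+2\tilde g,\tilde b_1,\dots,\tilde b_{q-1}\}$. The second sends a symbol of units $\{\tilde b_1,\dots,\tilde b_q\}$ to $(\dlog b_1\wedge\dots\wedge\dlog b_q,0)$. As in \cite[\S3]{P1}, we use these sequences to pass between $2$-forms and quaternion algebras. Since $R^1j_*\mathbb G_m=0$, the sheaf $M^2$ is the $2$-torsion of $M=i^*R^2j_*\mathbb G_m$.

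\begin{prop}\label{propForm}
Let $K/\Q_2$ be finite and unramified, with residue field $\F$, and suppose that $\br(X_K)\ne\fil_0$. Then $Y$ is ordinary, and the $2$-primary part of $\h^0(Y_\F,M)$ has a single non-zero element $\fs$, which is defined over $Y$. Zariski locally,
$$\fs=\{-\tilde a,-\tilde b\}$$
for suitable lifts $\tilde a,\tilde b$ of the coordinates of Lemma \ref{lemCoord}.
\end{prop}

\begin{proof}
By (S1) the $2$-primary part is non-zero, so $\h^0(Y_\F,M^2)\neq0$. There are no global $1$-forms, so \eqref{eqBK} embeds this group in $\h^0(Y_\F,\Omega^2_{\log})$. The latter is $\{0,\omega\}$ if $Y$ is ordinary and is zero otherwise. Hence $Y$ is ordinary and $M^2$ has a unique non-zero section $\fs$. Being unique, it descends to $Y$.

Choose any lifts $\tilde a,\tilde b$. By \eqref{eqBK}, the section $\fs-\{-\tilde a,-\tilde b\}$ comes from a regular $1$-form $g\dlog a+h\dlog b$. Replace $\tilde a$ by $(1+2\tilde h)\tilde a$ and $\tilde b$ by $(1+2\tilde g)\tilde b$. This removes the difference, because $\{1+2\tilde h,1+2\tilde g\}$ comes from $h\dlog1=0$.

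It remains to show that $\fs$ is not divisible by $2$ in $M$. If it were, it would locally lift to cohomology with coefficients in $\mu_4$. The connecting map of $0\to\mu_2\to\mu_4\to\mu_2\to0$ would then kill it. But the class of $-\tilde a$ lifts to $\mu_4$, so the connecting map sends $\fs$ to
$$\{-\tilde a,-\tilde b,-\tilde b\}=\{-1,-\tilde a,-\tilde b\}.$$
This is the image of $\omega$ in $M^3$, which is non-zero by \eqref{eqBK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\B\in\br(X_{\Q_2})$ be non-constant. By (S1) and Proposition \ref{propForm}, $\fil_0$ has index $2$ in $\br(X_{\Q_2})$. So it is enough to describe $|\B|$.

Let $U\subseteq Y$ be a chart as in Proposition \ref{propForm}. Over it, $\B-(-\tilde a,-\tilde b)$ lies in $\fil_0$; let $\chi_U$ be its residue. Let $K/\Q_2$ be finite and unramified with residue field $\F$, and let $P_0\in U(\F)$. For every $P\in X(K)$ reducing to $P_0$, (S2) gives
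\begin{equation}\label{eqEval}
\inv\B(P)=\chi_U(P_0)+\inv\big(-\tilde a(P),-\tilde b(P)\big).
\end{equation}
Up to roots of unity of odd order, the functions $-\tilde a,-\tilde b$ identify the residue disc with $(1+2\Os_K)^2$, preserving the normalised measure. The Hilbert symbol is bilinear and factors through finite groups, so it vanishes on more than half of all pairs. Thus $\chi_U(P_0)$ is the most frequent value of $\B$ on the disc, and it does not depend on the chart.

By the Chebotarev density theorem, the $\chi_U$ therefore glue to an element of $\h^1(Y,\Q/\Z)=\h^1(\F_2,\Q/\Z)$. So for $K=\Q_2$, the first term of \eqref{eqEval} is the same on all residue discs. The second term is non-zero exactly when $\tilde a(P)\equiv\tilde b(P)\equiv1\pmod4$. This singles out one class modulo $4$ in each disc, and we let $\Lambda$ be the union of these classes.
\end{proof}

\section{The K3 surfaces with the same property}\label{secCrit}

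\subsection{The Galois criterion}

We use the notation of Theorem \ref{thm3}. Let $K=k_\fp$, let $I$ be its inertia group, and let $\X$ be the smooth model over $\Os_K$. Let $H=\h^2(\overline X,\Z_p(1))$, which is an even unimodular lattice. We need the following facts about the enlarged formal Brauer group $\Psi$ of $\X$. They are due to Artin--Mazur, Nygaard \cite{Ny} and Taelman; see \cite[\S\S1--2]{Tae}.

\begin{itemize}
\item $\Psi$ is a $p$-divisible group. Over the completion of $\Os_{K^\nr}$ it is an extension of $(\Q_p/\Z_p)^{20}$ by $\mu_{p^\infty}$. It is thus given by Serre--Tate parameters $q_1,\dots,q_{20}$, and the points of $\Psi[p]$ generate the field obtained by adjoining $\mu_p$ and the $q_i^{1/p}$.
\item For every finite extension $K'/K$, one has $\Psi[p^n](K')=\h^2_{\mathrm{fl}}(\X_{\Os_{K'}},\mu_{p^n})$.
\item Restriction to the generic fibre embeds $H'=T_p\Psi$ in $H$, with quotient free of rank $1$.
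\item $Y$ has a projective lifting over the Witt vectors, Nygaard's lifting, with all $q_i=1$.
\end{itemize}

Now $\Pic(\X_{\Os_{K^\nr}})=\Pic(X_{K^\nr})$, and the Hochschild--Serre spectral sequence gives $\h^2(X_{K^\nr},\mu_{p^n})=(H/p^n)^I$. So the Kummer sequence yields
\begin{equation}\label{eqQuot}
\br(X_{K^\nr})[p^n]\big/\br(\X_{\Os_{K^\nr}})[p^n]\;\simeq\;(H/p^n)^I\big/(H'/p^n)^I .
\end{equation}

\begin{lemma}\label{lemInertia}
The following are equivalent: the group \eqref{eqQuot} is non-zero for some $n$; the group $I$ acts trivially on $H/p$; the group $I$ acts trivially on $H'/p$.
\end{lemma}

\begin{proof}
Let $\epsilon$ generate $T_p\mu_{p^\infty}\subseteq H'$. The group $I$ acts on $\epsilon$ by the cyclotomic character $\chi$, and it acts trivially on $H'/\Z_p\epsilon$. It preserves the pairing and $\chi$ has infinite order. Hence $\epsilon^2=0$, and then $H'=\epsilon^\perp$.

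Choose $f\in H$ with $\epsilon\cdot f=1$ and $f^2=0$, and put $N=\langle\epsilon,f\rangle^\perp$. For $\gamma\in I$, let $c_\gamma$ be the component of $\gamma f$ in $N$. Since $\gamma$ is an isometry,
$$\gamma f=\chi(\gamma)^{-1}f+c_\gamma-\chi(\gamma)\frac{c_\gamma^2}{2}\,\epsilon,\qquad \gamma h=h-\chi(\gamma)(h\cdot c_\gamma)\,\epsilon\quad(h\in N).$$
So each of the last two conditions says that $\chi(\gamma)\equiv1$ and $c_\gamma\equiv0$ modulo $p$ for all $\gamma$. If this holds, $f$ gives a non-zero element of \eqref{eqQuot} for $n=1$.

Conversely, suppose that some vector fixed modulo $p^n$ has $f$-coefficient $\lambda\not\equiv0\pmod{p^n}$. Then $\lambda(\chi(\gamma)^{-1}-1)$ and $\lambda c_\gamma$ vanish modulo $p^n$. This gives the same congruences.
\end{proof}

\begin{proof}[Proof that (i) and (ii) are equivalent]
Assume (i). The $p$-primary part of the given class is not in $\fil_0$. By (S1) it does not extend to $\X_{\Os_{K^\nr}}$, so Lemma \ref{lemInertia} gives (ii).

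Assume (ii). The field cut out by $H/p$ is unramified at $\fp$. By Hensel's lemma we can enlarge it to a number field $k'$ such that $X(k')\neq\emptyset$ and $k'$ has a prime $\fp'$ unramified over $\fp$. By the Hochschild--Serre spectral sequence, $\h^2(X_{k'},\mu_p)\to H/p$ is surjective. Let $\B\in\br(X_{k'})$ come from a preimage of $f$. By \eqref{eqQuot}, $\B$ does not extend to $\X_{\Os_{K^\nr}}$. A class in $\fil_0$ does extend, by (S2), because its residue dies over $K^\nr$. So $\B\notin\fil_0$, and it is non-constant on $X(k'_{\fp'})$.
\end{proof}

\subsection{The canonical lifting modulo $4$}\label{secCan}

Let $Y$ be an ordinary K3 surface over $\F_2$. Following Zdanowicz \cite{Zd} and Achinger--Zdanowicz \cite{AZ}, its \emph{canonical lifting} is the flat $\Z/4$-scheme $\widetilde Y$ with structure sheaf
$$W_2\Os_Y\big/\{(0,g):\sigma(g)=0\}.$$
In this sheaf $(0,g)=2\sigma(g)$. So the addition law of Witt vectors gives the following rule for Teichm\"uller representatives:
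\begin{equation}\label{eqWitt}
\Big[\sum_i f_i\Big]=\sum_i[f_i]+2\,\sigma\Big(\sum_{i<j}f_if_j\Big).
\end{equation}
Condition (iii) means that $\X_{\Z/4}\simeq\widetilde Y$ as liftings of $Y$. A comparison of $\widetilde Y$ with Nygaard's lifting is given in \cite[\S5.7]{AZ}; the case we need follows from the proof below.

\begin{proof}[Proof that (i) implies (iii)]
Cover $Y$ by the charts of Proposition \ref{propForm}. On each chart $a,b$ are \'etale coordinates. So there is a unique isomorphism of liftings $\varphi\colon\Os_{\widetilde Y}\to\Os_\X/4$ with $\varphi[a]=\tilde a$ and $\varphi[b]=\tilde b$. If $g=g_0^2+ag_1^2+bg_2^2+abg_3^2$, then $\sigma$ kills the product of any two different summands. By \eqref{eqWitt},
\begin{equation}\label{eqNorm}
\varphi[g]=\tilde g_0^2+\tilde a\tilde g_1^2+\tilde b\tilde g_2^2+\tilde a\tilde b\tilde g_3^2
\end{equation}
for any lifts $\tilde g_i$. The right-hand side is the reduced norm form of $(-\tilde a,-\tilde b)$.

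Let $\tilde a',\tilde b'$ belong to a second chart. Let $R$ be the strict henselisation of $\X$ at the generic point of $Y$. Over $R[1/2]$ the algebras $(-\tilde a,-\tilde b)$ and $(-\tilde a',-\tilde b')$ both represent $\fs$, so they are isomorphic. Hence $\tilde a'$, which is a reduced norm from the second algebra, is a value of the form \eqref{eqNorm} over $R[1/2]$.

The reduction of this form is anisotropic, because $1,a,b,ab$ remain independent over the squares in the residue field of $R$. So the $\tilde g_i$ representing $\tilde a'$ lie in $R$, and their reductions are the components of $a'$. Thus $\varphi[a']=\tilde a'$, and likewise $\varphi[b']=\tilde b'$. Therefore the local isomorphisms glue.
\end{proof}

\begin{proof}[Proof that (iii) implies (ii)]
For Nygaard's lifting, $I$ acts trivially on $\Psi[2]$. By Lemma \ref{lemInertia} and (S2), that lifting satisfies the hypothesis of Proposition \ref{propForm}. This is all that the previous proof used, so its reduction modulo $4$ is $\widetilde Y$.

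Hence (iii) implies that the parameters of $\X$ satisfy $q_i\equiv1\pmod4$. They are then squares in $W(\overline\F_2)$. So $I$ acts trivially on $H'/2$, and Lemma \ref{lemInertia} gives (ii). This completes the proof of Theorem \ref{thm3}.
\end{proof}

\section{Quartic surfaces}\label{secQuartic}

Let $F\in\Z[x_0,\dots,x_3]$ be a quartic form whose reduction $\bar F$ modulo $2$ defines a smooth surface $Y$. Let $S$ be the set of monomials with odd coefficient in $F$. Let $\vartheta$ be the $\F_2$-linear map that sends $x_0x_1x_2x_3\,m^2$ to $m$ for every monomial $m$, and sends all other monomials to $0$. The Hasse invariant of $Y$ is the coefficient of $x_0x_1x_2x_3$, so $Y$ is ordinary exactly when this monomial lies in $S$.

\begin{cor}\label{corQuartic}
If $Y$ is ordinary, then $\widetilde Y$ is the quartic over $\Z/4$ defined by
$$F^{\mathrm{can}}=\sum_{m\in S}m+2\,\vartheta\Big(\bar F\sum_{\{m,m'\}}mm'\Big),$$
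where the last sum runs over the two-element subsets of $S$. Condition (iii) holds for $F$ if and only if $(F-F^{\mathrm{can}})/2$ lies, modulo $2$, in the span of $\bar F$ and the $x_i\partial_j\bar F$.
\end{cor}

\begin{proof}
The map $g\mapsto\vartheta(\bar Fg)$ is a Frobenius splitting of the polynomial ring that preserves the ideal $(\bar F)$. So it induces $\sigma$. The functions $[x_i/x_j]$ define a morphism $\widetilde Y\to\p^3$. By \eqref{eqWitt} applied to $\bar F=0$, it lands in $F^{\mathrm{can}}=0$. A morphism between flat liftings of $Y$ is an isomorphism, which proves the first claim.

Since $\h^1(Y,\Os_Y)=0$, an isomorphism of liftings preserves $\Os(1)$. It is therefore a linear substitution congruent to the identity modulo $2$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $m_0=xyzw$ and $(m_1,\dots,m_4)=(x^3y,y^3z,z^3w,w^3x)$, and let $F=\sum m_i$. Give $x,y,z,w$ the weights $1,2,4,3$ in $\Z/5$. Then every $m_i$ has weight $0$.

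We begin with the family. The only terms of $\bar F\sum_{i<j}m_im_j$ with all exponents odd are the $m_0m_i^2$ with $i\ge1$. Hence
$$F^{\mathrm{can}}=m_0+3(m_1+m_2+m_3+m_4).$$
The weight $0$ part of the span in Corollary \ref{corQuartic} is generated by $\bar F$ and the four sums $m_0+m_i+m_{i+1}$, with $i\in\{1,\dots,4\}$ read cyclically. It consists of the forms $\sum c_im_i$ with $c_1+c_2+c_3+c_4=0$. So (iii) holds exactly when an even number of $a_1,\dots,a_4$ are $1$ modulo $4$. This is the stated condition.

We now show that every $\B\in\br(V)$ is constant at every place other than $2$.

\medskip
\fbox{Case $p=\infty$.} We claim that $V(\R)$ is connected. Each coordinate plane cuts $V$ in a line and a cuspidal cubic, which meet in one point. These sections are linked through the coordinate points, so the real locus of $V\cap\{xyzw=0\}$ is connected.

Any other component would be a compact surface inside an orthant. The function $F/m_0=1+\sum_{i\ge1}m_i/m_0$ would then have a critical point in that orthant. At a critical point the four ratios $m_i/m_0$ are equal, so they have a common sign on the whole orthant. Their product is $1$, so their sum has absolute value at least $4$. Thus $F$ has no zero in the orthant, a contradiction.

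\medskip
\fbox{Case $p$ odd, $p\neq5$.} Let $\mathcal U$ be the smooth locus of $F=0$ over $\Z_p$, with special fibre $U$. For every odd $p$ we have $V(\Q_p)=\mathcal U(\Z_p)$, by \cite[\S2]{P1}. The partial derivatives show that $U$ contains the whole section $w=0$. So the reduced quartic has only isolated singularities, and it is normal.

That section is ample and geometrically simply connected. An ample divisor on a normal projective surface is connected, so its preimage in any connected finite \'etale cover of $U_{\overline\F_p}$ is connected. Hence $U$ is geometrically simply connected. By (S2), all classes in $\fil_0$ are constant.

Suppose that $\B$ has Swan conductor $n\ge1$. By (S3), $p^{n-1}\B$ has conductor $1$, and its form $\beta\in\h^0(U,\Omega^1)$ is non-zero. We can write $\beta$ as the contraction of the $2$-form with a vector field $\theta$. By normality and the Euler sequence, $\theta$ comes from a linear vector field. After subtracting a multiple of the Euler field, we have $\theta F=0$. The same then holds for each weight component of $\theta$.

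The fields of weight $1$ are spanned by $y\partial_x$, $w\partial_y$ and $z\partial_w$. They send $F$ to independent forms, as the monomials $yw^3$, $x^3w$ and $z^4$ show. Permuting the variables cyclically doubles the weights, so all components of non-zero weight vanish. Hence $\theta$ is diagonal. Its eigenvalues are proportional to $(1,-3,9,-27)$ and have sum $0$. This forces $p=5$.

\medskip
\fbox{Case $p=5$.} If $\B$ is non-constant at $5$, the same argument gives a multiple $\B'$ of $\B$ of $5$-power order and Swan conductor $1$. Its vector field $\theta$ is a non-zero multiple of $x\partial_x+2y\partial_y+4z\partial_z+3w\partial_w$. The class $\B'$ is constant at all other places, including $2$, because its order is odd. By reciprocity, its $5$-adic invariant is constant on $V(\Q)$.

Consider the rational points
$$P=(0:403:0:-3168),\qquad Q=(-410:403:1640:-3168)$$
of $V$. They are congruent modulo $5$. At their reduction, $\theta$ is non-zero and tangent to the line $x=z=0$, whereas $(Q-P)/5$ is not tangent to this line. So $\beta((Q-P)/5)\ne0$, which contradicts (S4).

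\medskip
By \cite[Theorem 1]{P1}, some element of $\br(V)$ is non-constant at $2$. Theorem \ref{thm2} now shows that $V(\Ad_\Q)^{\br}=Z\times\prod_{\nu\ne2}V(\Q_\nu)$, where $Z$ is $\Lambda$ or its complement. The rational points $(1:0:\pm1:0)$ are congruent modulo $2$ but not modulo $4$. So $Z$ is the complement of $\Lambda$.
\end{proof}

\subsection{Final considerations}

Theorem \ref{thm1} proves what Skorobogatov's conjecture predicts for $X_{-3}$ and $X_{-35}$ at the prime $2$. The full conjecture asks for simultaneous approximation at all places, and we have not proved this for either surface.

For Pagano's quartic, Theorem \ref{thm4} turns the conjecture into a concrete statement. The rational points should satisfy weak approximation, subject only to avoiding $10$ of the $40$ points modulo $4$. We do not know whether they are dense in the other $30$ classes.

\end{document}
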